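\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}

\title{A short proof that (diamond, even hole)-free graphs\\
  without clique cutsets have unbounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Adler, Le, M\"uller, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c (2017)
  constructed (diamond, even hole)-free graphs $G_d$ without clique cutsets,
  and proved that their rank-width exceeds $d/3$ for $d\ge 22$. We give a
  short proof of their theorem, based on the observation that a walk on the
  integers defines an even-hole-free graph. The graph $G_d$ comes from the
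  walk around a binary tree, and the proof shows that its rank-width is at
  least $d-\lceil\log_2 (3d)\rceil$. A plain zigzag walk also works, and gives
  rank-width at least $d$ with quadratically rather than exponentially many
  vertices.
\end{abstract}

\section{Introduction}

A \emph{hole} of a graph is an induced cycle with four or more vertices, and
it is \emph{even} if its length is even. The \emph{diamond} is $K_4$ minus an
edge. A graph is \emph{(diamond, even hole)-free} if none of its induced
subgraphs is a diamond or an even hole. A \emph{clique cutset} of a connected
graph is a clique whose deletion disconnects it.

Rank-width is due to Oum and Seymour~\cite{OS}, who proved that it is bounded
on the same classes as clique-width. On such classes the maximum stable set
problem, among many others, can be solved in polynomial time~\cite{CMR,OS}.
This problem also behaves well under decomposition along clique cutsets, so a
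bound for the members of a class that have no clique cutset would be enough.
For (diamond, even hole)-free graphs such a bound was claimed by
Kloks~\cite{Kloks}. Adler, Le, M\"uller, Radovanovi\'c, Trotignon and
Vu\v{s}kovi\'c~\cite{ALMRTV} refuted the claim with a family $(G_d)_{d\ge2}$
of graphs, each made of a clique and an induced path.

Other even-hole-free graphs of large rank-width were found by Le~\cite{Le}, by
Sintiari and Trotignon~\cite{ST}, and by Ho\`ang and Trotignon~\cite{HT}, but
these contain diamonds. In the diamond-free case a large clique is necessary:
Alecu, Chudnovsky, Hajebi and Spirkl~\cite{ACHS} proved that (diamond, even
hole)-free graphs of bounded clique number have bounded tree-width. We know of
no earlier proof of the theorem of~\cite{ALMRTV} other than the original one.

That proof has two main parts. Even holes are excluded by an induction and a
case analysis on intervals in a lexicographic order. The rank-width is bounded
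from below by finding a long subpath on each side of a balanced cut, and then
estimating how many vertices of the clique have a neighbor in a subpath of
that length. We replace both parts. First, we read the path as a walk on the
integers. The parity of holes then follows from the fact that a walk crosses
each line alternately upwards and downwards. Second, we choose the subpaths in
advance and balance the cut with respect to them, so that their lengths play
no role. The resulting proof uses no outside results, and it applies to the
graphs $G_d$ themselves as well as to a simpler family $Z_d$.

Several ingredients are borrowed. The clique attached to a path, the rule of
subdividing once or twice, the division of holes into two types, and the use
of path edges and clique-to-path edges to certify rank all come
from~\cite{ALMRTV}. The graph $Z_d$ is a variant of a construction of
Pohoata~\cite{Pohoata} and Davies~\cite{Davies}, with its paths linked into
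one and its vertices of high degree made into a clique. The alternative used
in Lemma~\ref{lem:lower}, that either many paths are cut or each side contains
a whole path, is familiar from lower bounds for grids (see~\cite{Jelinek} for
their rank-width). The encoding of a tree by a walk is classical.

\section{Preliminaries}

All graphs are finite and simple. A \emph{cut} of a graph $G$ is a partition
$(X,Y)$ of $V(G)$. Its \emph{matrix} is the submatrix of the adjacency matrix
with rows $X$ and columns $Y$, and its \emph{rank} is the rank of this matrix
over the field with two elements. A tree is \emph{cubic} if each of its nodes
has degree $1$ or $3$. A \emph{rank decomposition} of a graph $G$ with at
least two vertices is a cubic tree $T$ whose leaves are the vertices of $G$.
Each edge $e$ of $T$ \emph{displays} a cut of $G$, given by the two components
of $T-e$. The \emph{rank-width} $\rw(G)$ is the least $k$ such that some rank
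decomposition of $G$ displays only cuts of rank at most $k$.

We need one standard fact.

\begin{lemma}\label{lem:balanced}
  Let $k\ge1$ and let $R$ be a set of $3k$ vertices of a graph $G$. Every rank
  decomposition $T$ of $G$ displays a cut with at least $k$ vertices of $R$ on
  each side.
\end{lemma}

\begin{proof}
  Call the components of the forests $T-e$, for $e\in E(T)$, \emph{branches}.
  Take a minimal branch containing at least $k$ vertices of $R$. It is either
  a single leaf, or it consists of a node of degree $3$ in $T$ and two smaller
  branches. In both cases it contains fewer than $2k$ vertices of $R$, so at
  least $k$ lie outside it.
\end{proof}

\section{Construction}

Let $d\ge2$. A \emph{$d$-walk} is a sequence $h=(h_0,\dots,h_n)$ of
non-negative integers with maximum $d$ that begins with $0,1,2$, ends with
$2,1,0$, and in which consecutive terms differ by $1$. \emph{Step $i$} is the
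move from height $h_{i-1}$ to height $h_i$. Its \emph{direction} is up ($\up$)
or down ($\dn$), and we also write $h$ as a word in these two letters. The
\emph{level} of step $i$ is $\ell_i=\max\{h_{i-1},h_i\}$. Thus the steps of
level $k$ are those that cross the horizontal line at height $k-\frac12$, and
each of the levels $1,\dots,d$ occurs.

The graph $G(h)$ is defined as follows (see Figure~\ref{fig:zigzag}).
\begin{itemize}
\item Take a path $u_1u_2\dots u_n$. Subdivide each edge $u_iu_{i+1}$ once if
  steps $i$ and $i+1$ have the same direction, and twice otherwise. Call the
  resulting path $P$.
\item Add a clique $W=\{v_1,\dots,v_d\}$ of \emph{centers}, and join each
  $u_i$ to $v_{\ell_i}$.
\end{itemize}
The subpath of $P$ from $u_i$ to $u_{i+1}$ has odd length exactly when the
direction changes. Hence
\begin{equation}\label{eq:parity}
  \text{$u_i$ and $u_j$ are at even distance in $P$}
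  \iff \text{steps $i$ and $j$ have the same direction.}
\end{equation}
Reversing $h$ gives a $d$-walk with the same graph.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[
      sub/.style={circle,draw,fill=white,inner sep=0pt,minimum size=1.6mm},
      main/.style={circle,draw,fill=black,inner sep=0pt,minimum size=1.8mm}]
    \foreach \y in {1.2,2.4,3.6}{
      \foreach \x in {2,4,6,8}{
        \draw[gray] (0,\y) to[bend left=9] (\x,\y);}}
    \draw (0,1.2)--(0,3.6);
    \draw (0,1.2) .. controls (-1.3,1.6) and (-1.3,3.2) .. (0,3.6);
    \draw[very thick] (2,1.2)--(2,3.6)--(2.6,4.3)--(3.4,4.3)--(4,3.6)
      --(4,1.2)--(4.6,0.6)--(5.4,0.6)--(6,1.2)
      --(6,3.6)--(6.6,4.3)--(7.4,4.3)--(8,3.6)--(8,1.2);
    \foreach \x in {2,4,6,8}{
      \foreach \y in {1.2,2.4,3.6}{\node[main] at (\x,\y) {};}
      \foreach \y in {1.8,3.0}{\node[sub] at (\x,\y) {};}}
    \foreach \x in {2.6,3.4,6.6,7.4}{\node[sub] at (\x,4.3) {};}
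    \foreach \x in {4.6,5.4}{\node[sub] at (\x,0.6) {};}
    \node[main,label=below:$v_1$] at (0,1.2) {};
    \node[main,label=left:$v_2$] at (0,2.4) {};
    \node[main,label=above:$v_3$] at (0,3.6) {};
    \node at (2,0.85) {$u_1$};
    \node at (8,0.85) {$u_{12}$};
  \end{tikzpicture}
  \caption{The graph $G(h)$ for $h=(\up^3\dn^3)^2$, with $P$ drawn in bold.}
  \label{fig:zigzag}
\end{figure}

\begin{theorem}\label{thm:class}
  For every $d$-walk $h$, the graph $G=G(h)$ is (diamond, even hole)-free and
  has no clique cutset.
\end{theorem}

\begin{proof}
  \emph{Diamonds.} The only vertices of $P$ with a neighbor in $W$ are the
  $u_i$. They are pairwise non-adjacent and have one such neighbor each, so no
  triangle meets $P$. Every vertex of a diamond is in a triangle, so a diamond
  would lie in the clique $W$, which is impossible.

  \emph{Holes.} A hole $H$ contains either one center or two adjacent centers.
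  The rest of $H$ is a subpath $Q$ of $P$, with ends $u_i$ and $u_j$ for some
  $i<j$. As $H$ has no chord, no step strictly between $i$ and $j$ has level
  $\ell_i$ or $\ell_j$.

  If $\ell_i=\ell_j$, then steps $i$ and $j$ are consecutive crossings of the
  same line, so they have opposite directions. By~\eqref{eq:parity}, $Q$ has
  odd length. Since $H$ has two more edges, it is odd.

  Otherwise we may assume by symmetry that $\ell_i<\ell_j$. The heights
  $h_i,\dots,h_{j-1}$ are all below the line $\ell_j-\frac12$, because the
  first of them is, and all above the line $\ell_i-\frac12$, because the last
  of them is. So steps $i$ and $j$ both go up. By~\eqref{eq:parity}, $Q$ has
  even length. Since $H$ has three more edges, it is again odd.

  \emph{Clique cutsets.} Let $K$ be a clique. If $K\subseteq W$, then $G\sm K$
  is connected, because every center has a neighbor in $P$. Otherwise $K$
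  meets $P$, so it is a vertex or an edge. Then $W\sm K$ is a non-empty
  clique, and it suffices to show that each component $C$ of $P\sm K$ has a
  neighbor in it. Now $C$ contains an end of $P$, by symmetry $u_1$. If
  $v_1\notin K$, then $v_1$ is such a neighbor. If $v_1\in K$, then
  $K=\{v_1,u_i\}$ with $i>1$ and $\ell_i=1$. As $\ell_2=2$, we have $i>2$, so
  $C$ contains $u_2$ and $v_2$ is such a neighbor.
\end{proof}

We use two families of walks. The first is the zigzag, which gives
\[ Z_d=G\bigl((\up^d\dn^d)^{3d}\bigr). \]
This walk has $6d^2$ steps and $6d-1$ changes of direction, so $Z_d$ has
$12d^2+7d-2\le 16d^2$ vertices. The second is the walk around a complete
binary tree: $B_0$ is the empty word, and
\[ B_d=\up\,B_{d-1}\,\dn\;\up\,B_{d-1}\,\dn . \]
For $d\ge2$ this is a $d$-walk. It is needed only to recover the particular
graphs of~\cite{ALMRTV}, whose definition we now recall.

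Let $S^d$ be the set of non-empty tuples of length at most $d$ with last entry
in $\{1,2,3,4\}$ and all other entries in $\{1,3\}$. To form $G_d$, arrange
$S^d$ on a path in lexicographic order, with each tuple preceding its
extensions. Subdivide an edge twice if its ends are tuples of equal length,
and once if not. Then add a clique $\{v_1,\dots,v_d\}$ and join $v_k$ to the
tuples of length $k$.

\begin{lemma}\label{lem:same}
  For $d\ge2$, the graph $G_d$ is isomorphic to $G(B_d)$.
\end{lemma}

\begin{proof}
  In lexicographic order, $S^d$ consists of $(1)$, the tuples of $S^{d-1}$
  with $1$ prefixed, $(2)$, $(3)$, the tuples of $S^{d-1}$ with $3$ prefixed,
  and $(4)$. These six parts match the six factors of $B_d$, where the levels
  in each copy of $B_{d-1}$ are raised by one. So, by induction from
  $S^0=\varnothing$, the length of the $i$th tuple is the level of step $i$.
  The subdivision rules agree, because two consecutive steps have the same
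  level exactly when they have opposite directions.
\end{proof}

\section{Lower bound}

A \emph{block} of a walk is a set of consecutive steps.

\begin{lemma}\label{lem:lower}
  Let $h$ be a $d$-walk and let $L$ be a set of $k\ge1$ levels. If $h$ has
  $3k$ disjoint blocks, each containing a step of every level in $L$, then
  $\rw(G(h))\ge k$.
\end{lemma}

\begin{proof}
  A block with first step $a$ and last step $b$ gives the subpath of $P$ from
  $u_a$ to $u_b$. These $3k$ paths are disjoint, and because of the
  subdivisions there is no edge between any two of them. Each center in
  $A=\{v_\ell:\ell\in L\}$ has a neighbor in each of them. Take any rank
  decomposition, and apply Lemma~\ref{lem:balanced} to a set with one vertex
  from each path. We obtain a displayed cut $(X,Y)$ such that each of $X$ and
  $Y$ meets at least $k$ of the paths. We show that its rank is at least $k$.

  Suppose that $k$ of the paths meet both $X$ and $Y$. In each of them choose
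  an edge between $X$ and $Y$. The ends of these edges give a $k\times k$
  identity submatrix of the matrix of the cut.

  Otherwise, one of the paths lies inside $X$ and another lies inside $Y$. For
  each $v\in A$, choose a neighbor $v'$ in whichever of these two paths is on
  the other side of the cut from $v$. The only center adjacent to $v'$ is $v$,
  and there is no edge between the two paths. So, writing $A_X=A\cap X$,
  $A_Y=A\cap Y$, and $A_X'$, $A_Y'$ for their sets of chosen neighbors, the
  matrix of the cut has the $k\times k$ submatrix
  \[
    \bordermatrix{     & A_X' & A_Y \cr
                  A_X  & I    & *   \cr
                  A_Y' & 0    & I   \cr},
  \]
  where $A_X$ or $A_Y$ may be empty. Its determinant is $1$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every $d\ge2$, the graphs $Z_d$ and $G_d$ are (diamond, even hole)-free,
  have no clique cutset, and satisfy
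  \[ \rw(Z_d)\ge d \qquad\text{and}\qquad
     \rw(G_d)\ge d-\lceil\log_2(3d)\rceil . \]
  In particular, both families have unbounded rank-width.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:class} and Lemma~\ref{lem:same}, only the inequalities
  remain. For $Z_d$, apply Lemma~\ref{lem:lower} to the $3d$ blocks
  $\up^d\dn^d$, with $L=\{1,\dots,d\}$. For $G_d$, let
  $t=\lceil\log_2(3d)\rceil$; we may assume that $t<d$. Expanding the
  recursion $t$ times shows that $B_d$ contains $2^t\ge3d$ disjoint copies of
  $B_{d-t}$, each starting at height $t$. So Lemma~\ref{lem:lower} applies
  with $L=\{t+1,\dots,d\}$.
\end{proof}

For $d\ge9$ we have $\lceil\log_2(3d)\rceil<\log_2(6d)<2d/3$. Hence
Theorem~\ref{thm:main} includes the bound $\rw(G_d)>d/3$ that is proved
in~\cite{ALMRTV} for $d\ge22$. It also gives
$\rw(Z_d)\ge\frac14\sqrt{|V(Z_d)|}$, whereas the rank-width of $G_d$ is
logarithmic in its number of vertices.

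Both inequalities of Theorem~\ref{thm:main} are nearly tight, since the
argument for the upper bound $d+1$ in~\cite{ALMRTV} works for every $d$-walk.
List the centers first and then the vertices of $P$ in order, and attach them
in this order as the leaves of a cubic caterpillar. One side of each displayed
cut is a single vertex or an initial segment of the list, and at most $d+1$
vertices of that side have a neighbor on the other side. Thus
$\rw(G(h))\le d+1$.

\end{document}
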